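\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times,enumerate,hyperref}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}

\title[Nonuniqueness for signed vortices]{Nonuniqueness of Entropy Solutions of the Mean Field Model for Signed Vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Chapman-Rubinstein-Schatzman-E equation for a sign changing density of superconducting vortices in the plane. Bounded solutions of one sign are known to be unique. We prove that uniqueness fails when both signs are present, even if all of Kruzhkov's entropy inequalities are imposed. For every $\alpha<\frac12$ there is a compactly supported initial density in $C^\alpha\cap W^{1,1}$ with uncountably many global, bounded entropy solutions. In addition, the vanishing viscosity approximation does not converge for this density. The solutions are obtained as limits of a Nernst-Planck system with recombination, which obeys a maximum principle uniformly in all its parameters.
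\end{abstract}

\maketitle

\section{Introduction}
We study the mean field model for superconducting vortices of Chapman, Rubinstein and Schatzman \cite{crs} and E \cite{e}. In the whole plane it reads
\be
\pa_t\omega+\dv(|\omega|E)=0,\qquad \omega(0)=g,\label{crs}
\ee
where
\be
E=K*\omega,\qquad K(x)=\frac{x}{2\pi|x|^2},\qquad\text{so that}\quad \dv E=\omega.\label{field}
\ee
The positive part $\omega_+$ is the density of vortices, which move with velocity $E$. The negative part $\omega_-$ is the density of antivortices, which move with velocity $-E$. Opposite vortices annihilate when they meet. The flux is nonlinear, and general weak solutions can create pairs out of vacuum. This is excluded by Kruzhkov's condition \cite{kru}. We call $\omega\in C([0,\infty);L^1)\cap L^\infty$ an \emph{entropy solution} if it solves \eqref{crs}, \eqref{field} weakly and, for all $\xi\in\R$,
\be
\pa_t|\omega-\xi|+\dv\big(\sgn(\omega-\xi)(|\omega|-|\xi|)E\big)+|\xi|\sgn(\omega-\xi)\,\omega\le0\label{ent}
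\ee
in the sense of distributions.

For densities of one sign, bounded solutions exist globally and are unique \cite{lz}, much as in Yudovich's theorem for the Euler equations \cite{yud}; see \cite{as} for bounded domains. The system of two densities of opposite sign that cross each other without annihilating is also well posed \cite{mz,mai}. Less is known about \eqref{crs} itself. The gradient flow scheme of Ambrosio, Mainini and Serfaty \cite{ams} leads to a system in which the amount of annihilation is not identified, a point also raised in \cite{vmps}. Antontsev and Chemetov \cite{ac,che} constructed solutions of the signed model in bounded domains by vanishing viscosity and the kinetic formulation. Related hyperbolic-elliptic systems are treated in \cite{pd,bj,ce}, where \cite{ce} includes a weak-strong uniqueness theorem. To our knowledge, it has remained open whether bounded entropy solutions of \eqref{crs} are unique, and whether the solutions of
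\be
\pa_t\omega+\dv(|\omega|\,K*\omega)=\nu\Delta\omega,\qquad\omega(0)=g\label{visc}
\ee
converge as $\nu\to0$ without passing to a subsequence. We answer both questions in the negative.

We regard vortices and antivortices as two ionic species, and approximate \eqref{crs} by the Nernst-Planck system with recombination
\be
\begin{aligned}
&\pa_tc_\pm\pm\dv(c_\pm E)=\nu D_\pm\Delta c_\pm-\kappa c_+c_-,\\
&E=K*(c_+-c_-),\qquad c_\pm(0)=g_\pm .
\end{aligned}\label{np}
\ee
Here $D_\pm>0$ are fixed, $\nu$ is small and the recombination rate $\kappa$ is large. The idea we take from Constantin, Ignatova and Lee \cite[Section 3]{cil} is that, by the Poisson equation, two oppositely charged species obey a joint maximum principle, whatever their diffusivities and drifts. This principle survives recombination and bounds $c_\pm$ independently of $\nu$, $\kappa$ and time. All our uniform estimates for the field and its trajectories rest on it.

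In Section \ref{sec2}, Theorem \ref{exist}, we show that solutions of \eqref{np} form a compact family and that their limits as $\nu\to0$, $\kappa\to\infty$ are global entropy solutions.

Section \ref{sec3} contains the main results. In Theorem \ref{osc} we construct a compactly supported $g\in C^\alpha\cap W^{1,1}$, for any $\alpha<\frac12$, for which the annihilated mass oscillates as $\nu\to0$. In Theorem \ref{nonu} we deduce that $g$ has uncountably many entropy solutions and that \eqref{visc} has no inviscid limit.

The datum contains a sequence of shrinking pairs of combs, one comb of each sign, which collide at times accumulating at $t=0$. If the $k$th pair is undisturbed, the teeth of one comb slip through the gaps of the other and the pair survives. If the much lighter pair $k+1$ has survived its own collision, its field shifts one comb by half a period, and pair $k$ is destroyed. Thus each pair survives exactly when the next one does not. This rule has two solutions, and diffusion chooses between them according to the parity of the largest pair that it smears out. Cascades accumulating at the initial time go back to Depauw \cite{dep}, and selection by parity was used by Colombo, Crippa and Sorella \cite{ccs}. Those works concern linear transport by a prescribed rough field. Here the field is generated by the solution, it is log-Lipschitz with a unique flow, and there is no forcing.

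\subsection{Notation}
Function spaces are over $\R^2$, and $\|\cdot\|_p$ is the $L^p$ norm. We write $e_1,e_2$ for the standard basis, $B(x,R)$ for discs and $B_R=B(0,R)$. We denote by $\eta_\delta$ a standard radial mollifier supported in $B_\delta$. The constant $C$ can change between occurrences and never depends on $\nu\in(0,1]$ or on $\kappa$. For a solution of \eqref{np}, the mass of each species annihilated by time $t$ is
\be
A(t)=\kappa\int_0^t\!\!\int c_+c_-\,dx\,dt'=\int(g_\pm-c_\pm(t))\,dx.\label{A}
\ee

\section{Maximum Principle and Existence of Entropy Solutions}\label{sec2}
In this section $g$ is any bounded function with compact support. Constants depend on $\|g\|_1$, $\|g\|_\infty$ and $D_\pm$.

\begin{thm}\label{exist}
Let $0<\nu\le1$ and $\kappa\ge0$.
\begin{enumerate}[(I)]
\item System \eqref{np} has a unique global solution in $L^1\cap L^\infty$, and $0\le c_\pm\le\|g\|_\infty$.
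\item For each $T$, the functions $c_+-c_-$, for all $\nu$ and $\kappa$, form a relatively compact set in $C([0,T];L^1)$.
\item If $\nu\to0$ and $\kappa\to\infty$, every limit $\omega$ is an entropy solution of \eqref{crs}. If $D_\pm=1$, $\nu$ is fixed and $\kappa\to\infty$, the limit $\omega$ is the solution of \eqref{visc}. In both cases, along the convergent sequence,
\be
2A(t)\to\|g\|_1-\|\omega(t)\|_1\quad\text{for every }t\ge0.\label{Alim}
\ee
\item If $\kappa=0$ and $\nu\to0$, a subsequence of $c_\pm$ converges to densities $0\le q_\pm\le\|g\|_\infty$, and $q_\pm(t)$ is the push-forward of $g_\pm$ by the flow of $\pm K*(q_+-q_-)$.
\end{enumerate}
\end{thm}

\begin{rem}
Existence results of this type are known \cite{ac,che,pd}. We need the version above because our construction is carried out on \eqref{np}. The proof of (II) combines the weighted differences of \cite{bj} with the argument of \cite{yud}.
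\end{rem}

\begin{proof}
We recall the elementary inequality
\be
\|K*f\|_\infty\le C\|f\|_1^{1/2}\|f\|_\infty^{1/2}.\label{half}
\ee
Together with Duhamel's formula, it gives a unique local solution, which is smooth for $t>0$ and depends continuously on $(\nu,\kappa)$. The same argument gives uniqueness for \eqref{visc}. Each $c_\pm$ solves a linear parabolic equation, so it is nonnegative and its mass does not increase. By \eqref{field},
\be
\pa_tc_\pm\pm E\cdot\na c_\pm-\nu D_\pm\Delta c_\pm=\mp c_\pm(c_+-c_-)-\kappa c_+c_-.\label{nondiv}
\ee
As in \cite{cil}, the right hand side is nonpositive for the larger of the two densities. In the whole plane it is convenient to use this in integrated form,
\[
\frac{d}{dt}\int(c_+^p+c_-^p)\,dx\le-(p-1)\int(c_+^p-c_-^p)(c_+-c_-)\,dx\le0.
\]
Letting $p\to\infty$ proves (I). By \eqref{half} and the Calder\'on-Zygmund inequality, it follows that
\be
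\|E\|_\infty\le C,\qquad\|\na E\|_p\le Cp\quad(2\le p<\infty).\label{cz}
\ee

For (II) we use that, for nonnegative numbers $c_\pm,c_\pm'$,
\be
\big(\sgn(c_+-c_+')+\sgn(c_--c_-')\big)(c_+c_--c_+'c_-')\ge0.\label{mono}
\ee
Let $u_\pm(x,z)=c_\pm(x+z)-c_\pm(x)$ and $U=|u_+|+|u_-|$. From \eqref{nondiv}, \eqref{mono} and (I),
\[
\sum_\pm\Big(\pa_t\pm E(x)\cdot\na_x\pm(E(x+z)-E(x))\cdot\na_z-\nu D_\pm\Delta_x\Big)|u_\pm|\le CU.
\]
The probability density $\varphi_\delta(z)=\pi^{-1}\delta^2(\delta^2+|z|^2)^{-2}$ satisfies $|z||\na\varphi_\delta|\le4\varphi_\delta$. Set $I_\delta=\iint\varphi_\delta U\,dx\,dz$. Integrating by parts and using H\"older's inequality, \eqref{cz} and $U\le C$, we obtain
\[
I_\delta'\le C\iint\varphi_\delta U\Big(1+\frac{|E(x+z)-E(x)|}{|z|}\Big)dx\,dz\le Cp\,I_\delta^{1-1/p}.
\]
Since $I_\delta\le C$, the choice $p=2+|\log I_\delta|$ gives $I_\delta'\le CI_\delta(2+|\log I_\delta|)$. As $\delta\to0$ we have $I_\delta(0)\to0$. Hence $\|c_\pm-\varphi_\delta*c_\pm\|_1\le I_\delta\to0$, uniformly in $t\le T$, $\nu$ and $\kappa$. The first moments of $c_\pm$ are bounded on $[0,T]$ because $E$ is bounded. The reaction cancels in the equation for $c_+-c_-$, so $\|\pa_t\varphi_\delta*(c_+-c_-)\|_1\le C\delta^{-2}$. The Arzel\`a-Ascoli theorem gives (II).

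Now let $\kappa\to\infty$ and $c_+-c_-\to\omega$. By \eqref{A}, $\min(c_+,c_-)\to0$ in $L^2((0,T)\times\R^2)$, and then in $L^1$ by the moment bound. So $c_\pm\to\omega_\pm$ in $L^1((0,T)\times\R^2)$. The fields converge uniformly by \eqref{half}, and $\omega$ solves \eqref{crs}, respectively \eqref{visc}. The convergence \eqref{Alim} holds in $L^1(0,T)$. It then holds at every time, because $A$ is monotone and the limit is continuous. Next, for $\xi\ge0$,
\[
\pa_t(c_+-\xi)_++\dv\big((c_+-\xi)_+E\big)+\xi\,1_{c_+>\xi}\,(c_+-c_-)\le\nu D_+\Delta(c_+-\xi)_+.
\]
If $\nu\to0$, we can pass to the limit for all but countably many $\xi>0$. Twice the resulting inequality minus \eqref{crs} is \eqref{ent}. Negative $\xi$ are treated with $c_-$. The exceptional values follow by averaging the limits from the left and from the right. This proves (III).

If $\kappa=0$, the proof of (II) applies to $c_+$ and $c_-$ separately. The limits are bounded solutions of continuity equations whose fields obey \eqref{cz} and have bounded divergence. They are therefore given by the flows \cite{dl}, which proves (IV).
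\end{proof}

We also record the continuity properties of the field that follow from the maximum principle.

\begin{lemma}\label{fl}
Let $0<\delta\le\frac12$.
\begin{enumerate}[(i)]
\item Suppose $f,f'\ge0$ are bounded in $L^1\cap L^\infty$ and are the marginals of a measure supported in $\{|x-x'|\le\delta\}$. Then $\|K*(f-f')\|_\infty\le C\delta|\log\delta|$.
\item If $|x-x'|\le\delta$, the field of \eqref{np} satisfies $|E(t,x)-E(t,x')|\le C\delta|\log\delta|$. If $|t-t'|\le\delta$ and $\nu\le\delta$, it satisfies $|E(t,x)-E(t',x)|\le C\delta|\log\delta|$. Both bounds hold for the field in Theorem \ref{exist} (IV).
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a point $z$. Pairs with $|z-x|\le2\delta$ contribute at most $C\delta$ to $K*(f-f')(z)$. For the others, $|K(z-x)-K(z-x')|\le C\delta|z-x|^{-2}$. This gives (i), and the first bound in (ii) is the special case of a translation. With $K_\delta=K*\eta_\delta$ we have $\|K-K_\delta\|_1\le C\delta$ and
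\[
\pa_tK_\delta*(c_+-c_-)=-\na K_\delta*\big((c_++c_-)E\big)+\nu\na\eta_\delta*(D_+c_+-D_-c_-).
\]
The right hand side is bounded by $C|\log\delta|+C\nu/\delta$, which gives the second bound. Both bounds pass to the limit $\nu\to0$.
\end{proof}

\section{Nonuniqueness and Failure of Selection by Diffusion}\label{sec3}
We now state the main results.

\begin{thm}\label{osc}
Let $0<\alpha<\frac12$ and $D_\pm>0$. There exist a compactly supported $g\in C^\alpha\cap W^{1,1}$, an integer $k_0$ and positive sequences $t_k,m_k,\nu_k\to0$ with the following property. If $k_0\le k\le N$, $\nu=\nu_N$ and $\kappa\ge1/\nu$, then the solution of \eqref{np} satisfies
\be
A(t_k)\le\tfrac14m_k\quad\text{if $N-k$ is even},\qquad A(t_k)\ge\tfrac34m_k\quad\text{if $N-k$ is odd}.\label{par}
\ee
\end{thm}

\begin{thm}\label{nonu}
For every $0<\alpha<\frac12$ there is a compactly supported $g\in C^\alpha\cap W^{1,1}$ such that
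\begin{enumerate}[(I)]
\item Equation \eqref{crs} has uncountably many entropy solutions. Two of them have different $L^1$ norms along a sequence of times tending to zero.
\item There is no $T>0$ for which the solutions of \eqref{visc} converge in the sense of distributions on $(0,T)\times\R^2$ as $\nu\to0$.
\end{enumerate}
\end{thm}

\begin{rem}
In particular, continuity and bounded variation of the datum do not restore uniqueness. We do not know whether uniqueness can fail for smooth data, and we do not treat the screened model in a bounded domain.
\end{rem}

We construct $g$ in Section \ref{data} and compute the outcome of one collision in Section \ref{coll}. The theorems are proved in Section \ref{end}.

\subsection{The Initial Data}\label{data}
Fix an integer $n$ with $\alpha(2n+11)<n$. We choose first a small $\lambda>0$ and then a large $k_0$. Let $r_k=\lambda^k$ and
\be
\begin{gathered}
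\tau_k=r_k^4,\qquad h_k=r_k^5,\qquad b_k=r_k^6,\qquad a_k=r_k^n,\qquad\ell_k=a_kb_k,\\
m_k=a_k\ell_kb_k=\ell_k^2,\qquad\eps_k=\frac{m_{k+1}\tau_k}{\pi h_k},\qquad\varrho_k=a_k\ell_k\tau_k,\qquad\Lambda_k=|\log r_k|.
\end{gathered}\label{scales}
\ee
The $k$th pair of combs travels at height $h_k$ and collides at time $\tau_k$. Each comb has amplitude $a_k$, width $b_k$ and mass about $m_k$. Its teeth have length $\ell_k$ and period $\eps_k$. The length $\varrho_k$ is an error tolerance.

We omit the index when it equals $k$. From now on $C$, and the constants in $O(\cdot)$, may depend on $\alpha$, $D_\pm$ and $\lambda$, but not on $k_0$, $k$, $N$ or $\kappa$. We write $O_*(\lambda)$ when the constant is also independent of $\lambda$. We write $o(1)$ for quantities that tend to zero as $k_0\to\infty$, uniformly in $k\ge k_0$, $N$ and $\kappa$. Once $k_0$ is chosen, these are $O_*(\lambda)$. Note that $\eps$ is a constant multiple of $m/r$ and that $\varrho=m/r^2$. In the list
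\[
m,\quad\eps,\quad\varrho,\quad\ell,\quad b,\quad h,\quad\tau
\]
each term is smaller than the next by a positive power of $r$.

Fix a smooth $g^*\ge0$ of mass $4\pi$, radial about $-2e_1$ and supported in $B(-2e_1,1)$. Then $(K*g^*)(0)=e_1$. We construct $g^k_\pm$, $k\ge k_0$, by induction. With the notation
\[
g^{<k}=g^*+\sum_{k_0\le j<k}(g^j_+-g^j_-),\qquad v_k=(K*g^{<k})(0),
\]
they will satisfy
\begin{gather}
0\le g^k_\pm\le Ca,\quad|\na g^k_\pm|\le\frac{Ca}{\eps},\quad|\supp g^k_\pm|\le C\ell b,\quad\int g^k_\pm\,dx=(1+o(1))m,\label{P1}\\
\supp g^k_+\subset B(he_2,Cb),\qquad\supp g^k_-\subset B(he_2+2\tau v,Cb).\label{P2}
\end{gather}
The inductive step uses only that the earlier combs are bounded by $1$, have mass at most $2m_j$, and obey \eqref{P2} with radius $h_j/10$. Therefore the constants do not accumulate. These facts imply that the supports are disjoint, that the $g^{<k}$ are bounded in $L^1\cap L^\infty$ by an absolute constant, and that
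\be
v_k=e_1+o(1),\qquad|v_i-v_j|\le C\ell_i\quad(i\le j).\label{vk}
\ee

Apply Theorem \ref{exist} (IV) to the datum $g^{<k}$. Denote the densities by $q_\pm$, the field by $E^L$ and the flows of $\pm E^L$ by $X^{L,\pm}_t$. The letter $L$ refers to the larger scales.

\textbf{Geometry of the trajectories.} Let $R=\tau_{k-1}/\lambda$. By Theorem \ref{exist} and Lemma \ref{fl} (ii), the field $F=E^L$ is bounded by an absolute constant and
\be
|F-v|\le C\tau\Lambda\quad\text{on }[0,\tau_{k-1}]\times B_R.\label{str}
\ee
The following observations hold, for $t\le\tau_{k-1}$, for any log-Lipschitz field $F$ with these two properties. Since $\lambda$ is small, a trajectory of $\pm F$ that meets $B_{R/2}$ stays in $B_R$. Since $\tau^2\Lambda=o(b)$, it has the form
\be
x\pm tv+o(b).\label{line}
\ee
The \emph{track} of a positive or negative part of the datum is the image of its support under the flow of $F$ or $-F$, respectively. Let $H$ be the linear function with $H(v)=0$ and $H(e_2)=1$. Then:
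\begin{enumerate}[(a)]
\item The track of $g^*$ stays at distance at least $\frac12$ from the set $\{|x|<R/4,\ |H|<2h\}$. The tracks of the pair $j<k$ stay at distance at least $h_j/8$ from this set.
\item Once the remaining pairs are constructed, the tracks of pair $k$ stay in $\{|x|<R/8,\ |H-h|\le Cb\}$, and those of all pairs $j>k$ stay in $\{|x|<R/8,\ |H|\le2h_{k+1}\}$.
\end{enumerate}
Indeed, by \eqref{P2} and \eqref{vk} a point of pair $j<k$ starts at height $H\ge\frac45h_j$. If its trajectory meets $B_{R/2}$, the height changes by $o(b)$. Otherwise its distance from $B_{R/4}$ is at least a quarter of its initial distance from the origin. This gives (a). Statement (b) follows directly from \eqref{P2}, \eqref{vk} and \eqref{line}.

Consider the convex lane $\mathcal U=\{|x|<R/4,\ |H-h|<h/2\}$. By (a), $E^L$ is smooth in $x$ and divergence free in $\mathcal U$. Since the charges move with bounded speed,
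\be
|\na E^L|+|\pa_tE^L|\le C+C\sum_{j<k}m_jh_j^{-2}\le C\quad\text{on }[0,2\tau]\times\mathcal U.\label{smooth}
\ee

\textbf{The combs at the time of collision.} Let $P=he_2+\tau v$ and $\bar E=E^L(\tau,\cdot)$. We give the coordinates $(s,y)$ to the point reached from $P+ye_2$ by following $\bar E$ for time $s$. By \eqref{str} and \eqref{smooth}, these are smooth coordinates on $B(P,h/4)$. Their Jacobian matrix is $I+o(1)$, and $\bar E\cdot\na=\pa_s$.

Fix $0\le\phi\in C_c^\infty((1,2))$ with integral one. Fix also a smooth $1$-periodic $\theta\ge0$ with mean one, supported in $[-\frac18,\frac18]+\mathbb Z$. We set
\be
G_+=a\,\phi\Big(-\frac s\ell\Big)\phi\Big(\frac yb\Big)\theta\Big(\frac y\eps\Big),\qquad
G_-=a\,\phi\Big(\frac s\ell\Big)\phi\Big(\frac yb\Big)\theta\Big(\frac y\eps-\frac12\Big).\label{G}
\ee
The teeth lie along the field lines of $\bar E$, and each tooth faces a gap of the other comb. The functions $G_\pm$ obey the bounds \eqref{P1}.

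\textbf{The combs at time zero.} We transport $G_\pm$ backward in time, taking their own field into account to first order. Let $\hat G_\pm$ solve $\pa_t\hat G_\pm\pm\dv(\hat G_\pm E^L)=0$ on $[0,\tau]$ with $\hat G_\pm(\tau)=G_\pm$, and put
\[
E^G=K*(\hat G_+-\hat G_-),\qquad\tilde E=E^L+E^G.
\]
By \eqref{line} the supports of $\hat G_\pm$ lie in $\mathcal U$. By \eqref{smooth}, $\hat G_\pm\le Ca$ and $|\na\hat G_\pm|\le Ca/\eps$, and each support lies in a uniformly bi-Lipschitz image of an $\ell\times b$ rectangle. Such a set meets a disc of radius $\delta$ in area at most $C\delta\min(\delta,\ell)$. This and the usual logarithmic estimate for $\na K$ give
\be
\|E^G\|_\infty\le Ca\ell\Lambda=C\varrho\Lambda/\tau,\qquad\|\na E^G\|_\infty\le Ca\Lambda.\label{EG}
\ee
In particular, for $t\le\tau$ the field $\tilde E$ obeys \eqref{str} and is uniformly Lipschitz in $\mathcal U$.

Let $\tilde X^\pm_t$ be the flows of $\pm\tilde E$. We define $g^k_\pm$ to be the density whose push-forward by $\tilde X^\pm_\tau$ is $G_\pm$. Because $\dv\tilde E=\hat G_+-\hat G_-$ in $\mathcal U$,
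\be
g^k_\pm=(G_\pm\circ\tilde X^\pm_\tau)\exp\Big(\pm\int_0^\tau(\hat G_+-\hat G_-)(t,\tilde X^\pm_t)\,dt\Big)=(1+o(1))\,G_\pm\circ\tilde X^\pm_\tau.\label{gk}
\ee
This formula gives \eqref{P1}, and \eqref{line} gives \eqref{P2}. The induction is complete. For later use we note that, by \eqref{smooth} and \eqref{EG}, the map $T^\pm=(X^{L,\pm}_\tau)^{-1}\circ\tilde X^\pm_\tau$ satisfies
\be
|T^\pm(x)-x|\le C\varrho\Lambda\ \text{ on }\supp g^k_\pm,\qquad(X^{L,\pm}_t\circ T^\pm)_\#\,g^k_\pm=\hat G_\pm(t).\label{T}
\ee

Finally, we set
\[
g=g^*+\sum_{k\ge k_0}(g^k_+-g^k_-).
\]
By \eqref{P1}, $\|g^k_\pm\|_{C^\alpha}\le Ca\eps^{-\alpha}\le Cr^{n-\alpha(2n+11)}$ and $\|\na g^k_\pm\|_1\le Cm/\eps\le Cr$. Both bounds are summable, so $g\in C^\alpha\cap W^{1,1}$.

\subsection{The Outcome of One Collision}\label{coll}
Let $N\ge k_0$, $\nu=\nu_N=\lambda^2\eps_N^2/\tau_N$ and $\kappa\ge1/\nu$. This choice gives
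\be
\frac{\nu\tau_k}{\eps_k^2}\le\lambda^2\quad(k\le N),\qquad\frac{\nu\tau_{N+1}}{\eps_{N+1}^2}=\lambda^{-4n-16}.\label{nu}
\ee
Let $(c_\pm,E)$ solve \eqref{np} with datum $g$. We split $c_\pm$ according to the initial position by solving the linear equations
\be
\pa_tc^j_\pm\pm\dv(c^j_\pm E)=\nu D_\pm\Delta c^j_\pm-\kappa c_\mp c^j_\pm,\qquad c^j_\pm(0)=g^j_\pm,\label{tag}
\ee
and likewise for $g^*$. The pieces are nonnegative and add up to $c_\pm$. Define the Lipschitz function
\be
\Theta(f)=\frac12\int_0^1\Big|\theta\Big(z-\frac f2\Big)-\theta\Big(z-\frac12\Big)\Big|\,dz.\label{Th}
\ee
It satisfies $\Theta=1$ on $[0,\frac12]$ and $\Theta(1)=0$.

\begin{prop}\label{main}
There are numbers $f_k\in[0,1]$, $k_0\le k\le N+1$, such that
\begin{gather}
\int c^k_\pm(t)\,dx=(f_k+o(1))m_k\quad\text{for }2\tau_k\le t\le\tau_{k-1},\label{surv}\\
A(2\tau_k)=(1-f_k+O_*(\lambda))m_k,\label{Ak}
\end{gather}
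and
\be
f_{N+1}=O_*(\lambda),\qquad f_k=\Theta(f_{k+1})+O_*(\lambda)\quad(k\le N).\label{rec}
\ee
\end{prop}

\begin{proof}
We fix $k_0\le k\le N+1$ and write $c_\pm=c^L_\pm+c^k_\pm+c^S_\pm$. Here $c^L_\pm$ comes from $g^{<k}$ and $c^S_\pm$ comes from the smaller pairs $j>k$. Let $E^S=K*(c^S_+-c^S_-)$, and let $X^\pm_t$ be the flows of $\pm E$. By Lemma \ref{fl} (ii) and \eqref{vk}, $E$ satisfies \eqref{str}. So \eqref{line}, (a) and (b) apply to $E$, and tracks now refer to this field. The same lemma gives
\be
|F(t,x)-F(t,x')|\le C\Lambda(|x-x'|+\eps)\quad\text{for }F=E\text{ or }E^L.\label{lip}
\ee
We call a quantity \emph{negligible} if it is $O(r^p)$ for every $p$. By \eqref{half} and the maximum principle, a part of $c_\pm$ or $q_\pm$ of negligible mass generates a negligible field.

\textbf{Step 1. Annihilation occurs only where tracks meet.} Each piece in \eqref{tag} is the density of the diffusion $dY=\pm E(t,Y)\,dt+dW^\pm$, killed at rate $\kappa c_\mp$. Here $W^\pm$ is a Brownian motion with generator $\nu D_\pm\Delta$. Call a path \emph{good} if $|W^\pm|\le\varrho/4$ on $[0,\tau_{k-1}]$. By \eqref{nu}, $\nu\tau_{k-1}\le C\eps^2\le Cr^2\varrho^2$, so the other paths have negligible probability. By \eqref{lip} and Gronwall's inequality, good paths obey
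\be
|Y_t-X^\pm_t(Y_0)|\le\varrho\quad\text{for }t\le\tau_{k-1}.\label{tube}
\ee
Let $\zeta(t,x)\in[0,1]$ be a smooth cutoff at scale $\varrho$. We take it to vanish within space-time distance $\varrho$ of the negative tracks, and to equal one beyond distance $2\varrho$. Testing the equation for $c_-$ with $\zeta$ gives
\[
\int_0^{\tau_{k-1}}\!\!\int\kappa c_+c_-\zeta\,dx\,dt\le C\int_0^{\tau_{k-1}}\!\!\int c_-\big(|\pa_t\zeta|+|\na\zeta|+|\Delta\zeta|\big)\,dx\,dt.
\]
The right hand side is negligible by \eqref{tube}. The same holds with the signs exchanged. Speeds are bounded and $\varrho=o(\ell)$, so we conclude the following. \emph{A piece loses negligible mass during any subinterval of $[0,\tau_{k-1}]$ in which its track stays at distance at least $\ell/2$ from the tracks of opposite sign.}

This applies to $c^L_\pm$ on $[0,2\tau]$. Indeed, a negative comb with $j<k$ starts at distance at least $\tau_j\ge\lambda^{-4}\tau$ from $\supp g_+$. The combs with $j\ge k$ are kept away from the larger scales by (a) and (b).

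\textbf{Step 2. A rough estimate of the field.} Let
\[
d(t)=\max_\pm\ \sup\big\{|X^\pm_t(x)-X^{L,\pm}_t(x)|:\ x\in\supp\,(g^{<k+1})_\pm\big\}.
\]
For $t\le2\tau$ we couple $c^L_\pm(t)$ with $q_\pm(t)$ through the pair $(Y_t,X^{L,\pm}_t(Y_0))$. We discard the paths that are killed or not good, whose mass is negligible. The coupled points are then within $d+\varrho$ of each other. The pieces with $j\ge k$ have total mass at most $C\ell^2$. Lemma \ref{fl} (i) and \eqref{half} yield
\[
\|E-E^L\|_\infty\le C\Lambda(d+\varrho)+C\ell.
\]
By \eqref{lip}, $d(t)\le C\int_0^t(\Lambda d+\ell)\,dt'$. Hence
\be
d\le C\tau\ell,\qquad\|E-E^L\|_\infty\le C\ell\qquad\text{for }t\le2\tau.\label{rough}
\ee
By \eqref{T} and \eqref{rough}, at time $\tau$ the track of $g^k_\pm$ is within $o(\ell)$ of $\supp G_\pm$. It therefore lies in the strip $\ell/2\le\mp(x-P)\cdot e_1\le3\ell$. Since $E=e_1+o(1)$ in $B_R$, the two tracks are at least $\ell$ apart except during the window $[\tau,\tau+5\ell]$. By (a), (b) and Step 1,
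\be
c^k_\pm\text{ lose negligible mass on }[0,\tau]\text{ and on }[\tau+5\ell,\tau_{k-1}].\label{noloss}
\ee

\textbf{Step 3. A sharp estimate of the field.} For $t\le\tau$ we can now also couple $c^k_\pm(t)$ with $\hat G_\pm(t)$, through the pair $(Y_t,X^{L,\pm}_t(T^\pm Y_0))$. By \eqref{T}, \eqref{noloss} and Lemma \ref{fl} (i),
\[
\|E-\tilde E-E^S\|_\infty\le C\Lambda(d+\varrho\Lambda).
\]
By (a), (b) and \eqref{tube}, we have $|E^S|\le Cm_{k+1}/h\le C\eps/\tau$ in $\mathcal U$ and on the tracks that enter the definition of $d$. Together with \eqref{EG} and \eqref{lip}, this gives $d(t)\le C\int_0^t(\Lambda d+\varrho\Lambda/\tau)\,dt'$. So $d\le C\varrho\Lambda$, and
\be
\|E-\tilde E-E^S\|_\infty\le C\varrho\Lambda^2=o(\eps/\tau)\qquad\text{for }t\le\tau.\label{sharp}
\ee

\textbf{Step 4. The combs just before the collision.} Let $p_\pm$ solve \eqref{tag} for $j=k$ without the reaction term. By \eqref{noloss}, $\|p_\pm(\tau)-c^k_\pm(\tau)\|_1$ is negligible. Let $x$ belong to the box $\{|s|\le3\ell,\ |y|\le3b\}$. The maximum principle gives $|\dv E|\le C$. The Feynman-Kac formula and \eqref{gk} then give
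\[
p_\pm(\tau,x)=(1+o(1))\,\mathbb E\,G_\pm(Z_\tau),
\]
where $Y$ now denotes the backward path,
\[
Y_t=x\mp\int_t^\tau E(t',Y_{t'})\,dt'+W^\pm_{\tau-t},\qquad Z_t=\tilde X^\pm_t(Y_0).
\]
For good paths, \eqref{str} shows that $Y$ and $Z$ stay in $\mathcal U$, and that
\be
Y_t=he_2+tv+O(b)\quad(\text{sign }+),\qquad Y_t=he_2+(2\tau-t)v+O(b)\quad(\text{sign }-).\label{Y}
\ee
Moreover,
\[
Y_t-Z_t=W^\pm_{\tau-t}-W^\pm_\tau\pm\int_0^t\big(E(t',Y_{t'})-\tilde E(t',Z_{t'})\big)\,dt'.
\]
We use \eqref{sharp} and the Lipschitz bound for $\tilde E$ in $\mathcal U$. They give first $|Y-Z|\le C\varrho$, and then
\be
Z_\tau=x+W^\pm_\tau\mp\int_0^\tau E^S(t,Y_t)\,dt+o(\eps).\label{Z}
\ee

We evaluate the integral by following the good paths that make up $c^S_\pm$. They have the form \eqref{line}, and each sign has total mass at most $2m_{k+1}$. There are three cases.
\begin{itemize}
\item A path whose sign is opposite to that of $Y$ has relative velocity $\pm2v$. By (b), its distance from $Y_t$ is at least $C^{-1}(h+|t-t_0|)$ for some $t_0$. These paths contribute $O(m_{k+1}\Lambda)=o(\eps)$.
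\item If both signs are negative, the distance is at least $\tau$. These paths contribute $O(m_{k+1})=o(\eps)$.
\item If both signs are positive, the path travels alongside $Y$, inside $B(tv,2h_{k+1})$. Dropping the term $O(b)$ in \eqref{Y} changes the contribution by $O(m_{k+1}\tau b/h^2)=o(\eps)$.
\end{itemize}
Consequently $Z_\tau=x+W^+_\tau-\sigma+o(\eps)$ for the sign $+$, and $Z_\tau=x+W^-_\tau+o(\eps)$ for the sign $-$. Here $\sigma$ is the deterministic vector
\be
\sigma=\int_0^\tau(K*c^S_+)(t,he_2+tv)\,dt=\frac{e_2}{2\pi h}\int_0^\tau\!\!\int c^S_+\,dx\,dt+O_*(\lambda)\eps.\label{sigma}
\ee
In particular $|\sigma|\le C\eps$. We define the periodic functions of mean one
\be
\theta_+(z)=\mathbb E\,\theta\Big(z+\frac{(W^+_\tau-\sigma)\cdot e_2}{\eps}\Big),\qquad
\theta_-(z)=\mathbb E\,\theta\Big(z-\frac12+\frac{W^-_\tau\cdot e_2}{\eps}\Big),\label{thpm}
\ee
and set
\be
\bar G_\pm=a\,\phi\Big(\mp\frac s\ell\Big)\phi\Big(\frac yb\Big)\theta_\pm\Big(\frac y\eps\Big),\qquad f_k=\frac12\int_0^1|\theta_+-\theta_-|\,dz.\label{fk}
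\ee
We have $|\na G_\pm|\le Ca/\eps$, $\na y=e_2+o(1)$ and $\mathbb E|W^\pm_\tau|\le C\eps=o(\ell)$. It follows that $p_\pm(\tau)=\bar G_\pm+o(a)$ uniformly in the box. The box has area $O(\ell b)$ and contains $\supp\bar G_\pm$. Both $p_\pm(\tau)$ and $\bar G_\pm$ have mass $(1+o(1))m$. Therefore
\be
\|c^k_\pm(\tau)-\bar G_\pm\|_1=o(m).\label{before}
\ee

\textbf{Step 5. A one dimensional model of the collision.} On the window $[\tau,\tau+5\ell]$, let $\bar c_\pm\ge0$ be the smooth solution of
\be
\pa_t\bar c_\pm\pm\pa_s\bar c_\pm=-\kappa\bar c_+\bar c_-,\qquad\bar c_\pm(\tau)=\bar G_\pm.\label{model}
\ee
By \eqref{mono} this system is a contraction in $L^1(ds\,dy)$, and it commutes with translations in $(s,y)$. So, uniformly in $\kappa$,
\be
\|\na\bar c_\pm(t)\|_1\le Cm/\eps.\label{bv}
\ee
For fixed $y$ let $\mu_\pm(t)=\int\bar c_\pm\,ds$. The difference $\mu_+-\mu_-$ is conserved. The interaction functional of Glimm type
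\[
J(t)=\iint_{s>s'}\bar c_+(t,s,y)\,\bar c_-(t,s',y)\,ds\,ds'
\]
obeys $J'\le2\int\bar c_+\bar c_-\,ds=-2\mu_+'/\kappa$ and $J(\tau)=0$. At time $\tau+5\ell$ the supports have exchanged their order, so at that time
\[
\mu_+\mu_-=J\le Ca\ell/\kappa=o(a^2\ell^2).
\]
Here we used $\kappa a\ell\ge a\ell/\nu\ge\varrho/(C\eps^2)$. Thus the smaller of $\mu_\pm$ is $o(a\ell)$, and
\[
\mu_\pm(\tau+5\ell)=a\ell\,\phi(y/b)\,(\theta_+-\theta_-)_\pm(y/\eps)+o(a\ell).
\]
We integrate over $b\le y\le2b$. Since $\eps=o(b)$ and $\theta_\pm$ have the same mean, we obtain
\be
\int\bar c_\pm(\tau+5\ell)\,dx=(f_k+o(1))m.\label{after}
\ee

\textbf{Step 6. Comparison with the model.} We double the variables as in \cite{kru,kuz}. Let $\chi$ be a cutoff equal to one on $B(P,h/8)$ and supported in $B(P,h/5)$. During the window, the tracks of pair $k$ are within $Cb$ of $P$ and all other tracks are outside $\mathcal U$. So $\|\chi c_\pm-c^k_\pm\|_1$ is negligible, and so is the mass of $c_\pm$ on $\supp\na\chi$. Let $\delta=r\eps$, $u_\pm=c_\pm(t,x)-\bar c_\pm(t,x')$ and
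\[
Q(t)=\sum_\pm\iint\chi(x)\eta_\delta(x-x')|u_\pm|\,dx\,dx'.
\]
By \eqref{bv}, $Q=\sum_\pm\|c^k_\pm-\bar c_\pm\|_1+o(m)$. Recall that $\pa_s=\bar E\cdot\na$ and $\dv\bar E=0$. From \eqref{nondiv}, \eqref{model} and \eqref{mono},
\[
\sum_\pm\Big(\pa_t|u_\pm|\pm\dv_x\big(E(x)|u_\pm|\big)\pm\dv_{x'}\big(\bar E(x')|u_\pm|\big)-\nu D_\pm\Delta_x|u_\pm|\Big)\le C(\bar c_++\bar c_-)(x').
\]
We test with $\chi(x)\eta_\delta(x-x')$. The terms containing derivatives of $\chi$ are negligible. In the others we move one derivative from $\eta_\delta$ to $|u_\pm|$ by integrating by parts in $x'$, and use $|\na_{x'}|u_\pm||\le|\na\bar c_\pm(x')|$. By \eqref{smooth} and \eqref{rough}, $|E(t,x)-\bar E(x')|\le C\ell$ on the support of the test function. Hence
\[
Q'\le C\Big(\ell+\frac\nu\delta\Big)\frac m\eps+Cm.
\]
We integrate over the window and use \eqref{before} and $\nu\le C\eps^2/\tau$. This gives
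\[
Q(\tau+5\ell)\le o(m)+Cm\Big(\frac{\ell^2}{\eps}+\frac{\ell}{r\tau}+\ell\Big)=o(m),
\]
because $\ell^2/\eps\le Cr$ and $r\tau=h$. Together with \eqref{after} and \eqref{noloss}, this proves \eqref{surv}. By time $2\tau$ the piece $c^L_+$ has lost negligible mass, and $c^S_+$ has lost at most $2m_{k+1}$. So \eqref{Ak} holds as well.

\textbf{Step 7. The recursion.} Steps 1--6 apply to every $k_0\le k\le N+1$. If $k=N+1$, then by \eqref{nu} the Gaussian variables in \eqref{thpm} have variance $2D_\pm\lambda^{-4n-16}$. Hence $\theta_\pm=1+O_*(\lambda)$ and $f_{N+1}=O_*(\lambda)$.

If $k\le N$, we use \eqref{surv} with index $k+1$. It gives $\int c^S_+\,dx=(f_{k+1}+O_*(\lambda))m_{k+1}$ for $2\lambda^4\tau\le t\le\tau$. At earlier times this mass is at most $2m_{k+1}$. By \eqref{sigma} and the definition of $\eps$ in \eqref{scales},
\[
\frac{\sigma\cdot e_2}{\eps}=\frac{f_{k+1}}2+O_*(\lambda).
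\]
By \eqref{nu} the Gaussian variables in \eqref{thpm} now have standard deviation $O_*(\lambda)$. Comparing \eqref{fk} with \eqref{Th} gives \eqref{rec}.
\end{proof}

\subsection{Proof of Nonuniqueness}\label{end}
We first prove Theorem \ref{osc}.

\begin{proof}
Let $C_*\lambda$ bound the errors in \eqref{Ak} and \eqref{rec}, and let $C_\Theta$ be a Lipschitz constant of $\Theta$. Neither $C_*$ nor $C_\Theta$ depends on $\lambda$, so we may require $(C_\Theta+2)C_*\lambda\le\frac14$. If $f_{k+1}\le\frac12$, then $\Theta(f_{k+1})=1$ and $f_k\ge1-C_*\lambda$. If $f_{k+1}\ge1-C_*\lambda$, then $f_k\le(C_\Theta+1)C_*\lambda\le\frac12$. We start from $f_{N+1}\le C_*\lambda$ and descend in $k$. We find that $f_k\ge1-C_*\lambda$ when $N-k$ is even, and $f_k\le(C_\Theta+1)C_*\lambda$ when $N-k$ is odd. Now \eqref{Ak} gives \eqref{par} with $t_k=2\tau_k$.
\end{proof}

We conclude with the proof of Theorem \ref{nonu}.

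\begin{proof}
Take $g$ from Theorem \ref{osc} with $D_\pm=1$, and set $\kappa=1/\nu$. By Theorem \ref{exist}, a subsequence of the solutions with $\nu=\nu_N$, $N$ even, converges to an entropy solution $\omega^{\rm ev}$. A subsequence with $N$ odd converges to an entropy solution $\omega^{\rm od}$. By \eqref{Alim} and \eqref{par},
\[
\big|\,\|\omega^{\rm ev}(t_k)\|_1-\|\omega^{\rm od}(t_k)\|_1\big|\ge m_k>0\quad\text{for all }k\ge k_0.
\]
Next, $A(t_{k_0})$ is a continuous function of $\nu$. By \eqref{par}, it takes each value $\beta\in[\frac14m_{k_0},\frac34m_{k_0}]$ along some sequence $\nu\to0$. A limit along this sequence is an entropy solution with $\|\omega(t_{k_0})\|_1=\|g\|_1-2\beta$. Distinct values of $\beta$ give distinct solutions, and (I) follows.

For (II), let $\omega^\nu$ solve \eqref{visc}. We send $\kappa\to\infty$ in \eqref{par} with $\nu=\nu_N$ fixed. By \eqref{Alim}, the quantity $\|g\|_1-\|\omega^{\nu_N}(t_k)\|_1$ is alternately at most $\frac12m_k$ and at least $\frac32m_k$ as $N\ge k$ increases. By Theorem \ref{exist} (II) and (III), the family $\omega^\nu$ is relatively compact in $C([0,T];L^1)$. Convergence in distributions on $(0,T)\times\R^2$ would therefore imply convergence of $\|\omega^\nu(t_k)\|_1$ for every $t_k<T$, which is a contradiction.
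\end{proof}

\end{document}
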